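\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\p}{\partial}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\tr}{tr}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{rem}[prop]{Remark}

\begin{document}

\title{The $J$-flow in K\"ahler manifolds\\ without the Evans--Krylov estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\subsection{Introduction and main theorem}

Let $(V^n,\omega_0)$ be a compact connected K\"ahler manifold and let $\chi$ be a second K\"ahler form on $V$. The $J$-flow of Donaldson \cite{Do} and Chen \cite{Ch} acts on
\[
\cH=\{\varphi\in C^\infty(V)\mid \omega_\varphi=\omega_0+i\p\bar\p\varphi>0\}
\]
by the equation\footnote{This is the normalization used in the proofs of \cite{Ch}. The introduction of \cite{Ch} has $\sigma/n$ in place of $\sigma$. That equation is solved by $\varphi(t/n)+(1-1/n)ct$, so it gives the same metrics.}
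\begin{equation}\label{flow}
\frac{\p\varphi}{\p t}=c-\sigma,\qquad
\sigma=\frac{n\,\chi\wedge\omega_\varphi^{n-1}}{\omega_\varphi^n},\qquad
c=\frac{n\,[\chi]\cdot[\omega_0]^{n-1}}{[\omega_0]^n}.
\end{equation}
A metric with $\sigma=c$ is called critical. We give an elementary proof of the main theorem of \cite{Ch}.

\begin{theo}[Chen]\label{main}
\leavevmode
\begin{enumerate}
\item For every initial potential in $\cH$, equation \eqref{flow} has a smooth solution for all $t\ge0$. Neither the length of a smooth curve in $\cH$ nor the distance between two metrics increases along the flow. The length decreases strictly unless all points of the curve define the same metric.
\item If $\chi$ has semi-positive bisectional curvature, every solution converges in $C^\infty$, at an exponential rate, to the potential of a critical metric.
\end{enumerate}
\end{theo}

The deepest step in the known proofs leads from a two-sided bound on $\omega_\varphi$ to bounds on its derivatives. It is taken from the Evans--Krylov theory, which rests on the Krylov--Safonov Harnack inequality. We replace this theory by a one-page Liouville theorem (Theorem \ref{liouville}). Its proof compares the flow with a heat equation with constant coefficients, using only the weak maximum principle and the Gaussian kernel.

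The rest consists of two short computations, each used twice. One scalar maximum principle gives the $C^2$ estimate for both parts of the theorem. One integral identity gives both the contraction of lengths and the convergence. No Harnack inequality, tensor maximum principle, $C^0$ estimate or convexity along geodesics is needed.

\subsection{Setup of notations}

In holomorphic coordinates we identify $\omega_\varphi$ and $\chi$ with the Hermitian matrices $g=(g_{k\bar l})$ and $\chi=(\chi_{k\bar l})$, and write $Hf=(\p_k\p_{\bar l}f)$. Then $\sigma=\tr(g^{-1}\chi)$. The flow and the K\"ahler condition give
\begin{equation}\label{gflow}
\p_t g=-H\sigma,\qquad \p_i\p_{\bar j}\,g=H(g_{i\bar j}).
\end{equation}
Set
\[
\triangle f=\tr(g^{-1}Hf),\qquad Lf=\tr(g^{-1}\chi g^{-1}Hf),\qquad P=\p_t-L .
\]
When $\varphi$ varies in the direction $f$, the variations of $\sigma$ and $\omega_\varphi^n$ are $-Lf$ and $\triangle f\,\omega_\varphi^n$. Thus $P$ is the linearization of \eqref{flow}, and differentiating $\sigma$ in time gives
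\begin{equation}\label{sigma}
P\sigma=0 .
\end{equation}
For a real function $u$ we put $|\p u|_L^2=\tr\big(g^{-1}\chi g^{-1}(u_ku_{\bar l})\big)$, so that $P(u^2)=2uPu-2|\p u|_L^2$. Operators act on matrices entry by entry, and $|A|^2=\tr(A^*A)$.

\medskip
\noindent{\bf Historic remarks.}
Chen \cite{Ch} proves two separate $C^2$ estimates, the second by Hamilton's maximum principle for tensors. He then quotes Evans and Krylov \cite{Ev,Kr}, and identifies the limit through the convexity of the $J$ functional along $C^{1,1}$ geodesics. Weinkove \cite{We} also quotes Evans and Krylov, and obtains convergence from the Li--Yau Harnack inequality, following Cao \cite{Ca}. The convergence criterion of Song and Weinkove \cite{SW} relies on these papers for both steps.

Sections 2 and 3 below are condensed forms of computations in \cite{Ch}. The use of the Poincar\'e inequality in Section 5 is classical and appears in \cite{Ca}. Reducing an estimate to a Liouville theorem by rescaling is also a known method; see \cite{Si}, and \cite{CW} for the Monge--Amp\`ere equation.

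The closest precedents for Section 4 are the works of Caffarelli and Yuan \cite{CY} and of Li, Li and Zhang \cite{LLZ}. There too the Hessian is shown to concentrate near a matrix at which a subsolution is largest. They deduce this from the weak Harnack inequality (see also \cite{CS}) and from P.~Li's mean value theorem, respectively. The statement of Theorem \ref{liouville} is what the Evans--Krylov theory predicts. What I believe to be new is the direct proof of the concentration.

\section{Summary of the background material}

The length of a smooth curve $\varphi_s$, $0\le s\le1$, in $\cH$ is
\[
\int_0^1\Big(\int_V(\p_s\varphi_s)^2\,\omega_{\varphi_s}^n\Big)^{1/2}ds .
\]
The distance between two potentials is the infimum of the lengths of the smooth curves joining them. In \cite{Ch} it is defined as the length of the $C^{1,1}$ geodesic. The two numbers agree by \cite{Ch0}, and we use this only to match the definitions. The distance between two metrics is the distance between their potentials normalized by $I=0$, where $I(0)=0$ and $dI_\varphi(f)=\frac1{n!}\int_Vf\,\omega_\varphi^n$. The flow preserves $I$, because
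\begin{equation}\label{mean}
\int_V\sigma\,\omega_\varphi^n=n\,[\chi]\cdot[\omega_0]^{n-1}=c\int_V\omega_\varphi^n\qquad\text{for all }\varphi\in\cH .
\end{equation}

Besides the Poincar\'e and Sobolev inequalities of the fixed metric $\chi$, we use three textbook facts on parabolic equations.

\medskip
\noindent{\bf Fact A} (local existence). {\it A smooth, strictly parabolic scalar equation on a closed manifold, such as \eqref{flow}, has for each smooth initial datum a unique smooth solution on a maximal interval $[0,T)$. The solution depends smoothly on smooth parameters in the datum.}

\medskip
\noindent{\bf Fact B} (weak maximum principle). {\it Let $a$ be bounded and positive definite, and let $v$ be smooth and bounded on $V\times[t_0,t_1]$ or on $\C^n\times[t_0,t_1]$. If $\p_tv\le\tr(a\,Hv)$ and $v(\cdot,t_0)\le0$, then $v\le0$.}

\medskip
\noindent{\bf Fact C} (linear Schauder estimate, \cite[Chapter IV]{LSU}). {\it Let $v$ be a smooth solution of $\p_tv-\tr(a\,Hv)=f$ on $B_r\times(-r^2,0]$, with $a\ge\lambda\,\mathrm{Id}>0$. Let $k\ge0$, $0<\alpha<1$ and $r'<r$. Then the parabolic $C^{k+2+\alpha}$ norm of $v$ on $B_{r'}\times(-r'^2,0]$ is bounded in terms of $\sup|v|$, the parabolic $C^{k+\alpha}$ norms of $a$ and $f$, and $n,k,\alpha,\lambda,r,r'$.}

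\section{General preparation}

\begin{prop}\label{energy}
If $Pu=0$ along the flow, then
\[
\frac{d}{dt}\int_Vu^2\,\omega_\varphi^n=-2\int_V|\p u|_L^2\,\omega_\varphi^n .
\]
\end{prop}

\begin{proof}
By \eqref{mean}, $\int_V\sigma\,\omega_\varphi^n$ is constant on $\cH$. Varying $\varphi$ in the direction $f$ gives
\[
\int_VLf\,\omega_\varphi^n=\int_V\sigma\,\triangle f\,\omega_\varphi^n=\int_Vf\,\triangle\sigma\,\omega_\varphi^n .
\]
Since $\p_t\omega_\varphi^n=-\triangle\sigma\,\omega_\varphi^n$, it follows that $\frac d{dt}\int_Vf\,\omega_\varphi^n=\int_VPf\,\omega_\varphi^n$ for every smooth $f(x,t)$. Take $f=u^2$.
\end{proof}

The next statement is local and uses only \eqref{gflow}.

\begin{prop}\label{evol}
At a point where $\chi=\mathrm{Id}$ and the first derivatives of $\chi$ vanish,
\[
Pg_{i\bar j}=-Q_{i\bar j}-\tr(g^{-1}\p_i\p_{\bar j}\chi),
\]
where the Hermitian matrix $Q$ is semi-positive.
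\end{prop}

\begin{proof}
Differentiating $\sigma=\tr(g^{-1}\chi)$ twice, we get
\[
\p_i\p_{\bar j}\sigma=-\tr(g^{-2}\p_i\p_{\bar j}g)+Q_{i\bar j}+\tr(g^{-1}\p_i\p_{\bar j}\chi),
\]
where, for $\xi\in\C^n$ and $A=\sum_i\xi^i\p_ig$,
\[
\sum_{i,j} Q_{i\bar j}\,\xi^i\bar\xi^j=\tr(g^{-1}Ag^{-1}A^*g^{-1})+\tr(g^{-1}A^*g^{-1}Ag^{-1})\ge0 .
\]
By \eqref{gflow}, $\p_i\p_{\bar j}\sigma=-\p_tg_{i\bar j}$ and $\tr(g^{-2}\p_i\p_{\bar j}g)=Lg_{i\bar j}$.
\end{proof}

\section{$C^2$ estimate of the flow}

Let $\varphi$ solve \eqref{flow} on $[0,T)$. Put $\sigma_0=\max_V\sigma(\cdot,0)$ and choose $C_0$ with $\omega_{\varphi(0)}\le C_0\chi$. Choose $\kappa\ge0$ such that the curvature of $\chi$ satisfies $R(\xi,\bar\xi,\eta,\bar\eta)\ge-\kappa$ for all unit vectors $\xi,\eta$. If the bisectional curvature is semi-positive, we take $\kappa=0$.

\begin{theo}\label{C2}
On $V\times[0,T)$ we have $\ \sigma_0^{-1}\chi\le\omega_\varphi\le C_0\,e^{\kappa\sigma_0^2t}\chi$.
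\end{theo}

\begin{proof}
Let $\lambda_1\ge\dots\ge\lambda_n$ be the eigenvalues of $g$ with respect to $\chi$. By \eqref{sigma} and Fact B, $\sum_k\lambda_k^{-1}=\sigma\le\sigma_0$. This gives the lower bound.

Fix $b>\kappa\sigma_0^2$ and $T'<T$. For the upper bound it suffices to show that the maximum of $e^{-bt}\lambda_1$ on $V\times[0,T']$ is attained at $t=0$. Suppose it is attained at $(x,t)$ with $t>0$. From now on $\lambda_k$ denotes the eigenvalue at this point. Take holomorphic normal coordinates for $\chi$ at $x$ in which $g(x,t)=\mathrm{diag}(\lambda_1,\dots,\lambda_n)$. At $x$, set
\[
R_k=R_{1\bar1k\bar k}=-\p_k\p_{\bar k}\chi_{1\bar1}=-\p_1\p_{\bar1}\chi_{k\bar k}\ge-\kappa .
\]
The smooth function $e^{-bt}g_{1\bar1}/\chi_{1\bar1}$ is also maximal at $(x,t)$. Hence $\p_tg_{1\bar1}\ge b\lambda_1$ there, and $g_{1\bar1}(\cdot,t)-\lambda_1\chi_{1\bar1}$ has a local maximum at $x$. With Proposition \ref{evol} this gives
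\[
b\lambda_1\le Pg_{1\bar1}+\lambda_1L\chi_{1\bar1}
\le\sum_k\frac{R_k}{\lambda_k}-\lambda_1\sum_k\frac{R_k}{\lambda_k^2}
=-\sum_kR_k\,\frac{\lambda_1-\lambda_k}{\lambda_k^2}\le\kappa\sigma_0^2\lambda_1 ,
\]
contradicting the choice of $b$.
\end{proof}

\begin{rem}
The term $k=1$ in the last sum vanishes. So the curvature hypothesis, here and in Theorem \ref{main}, is needed only for orthogonal pairs $\xi,\eta$.
\end{rem}

\section{Higher order estimates and long time existence}

We begin with the flow on $\C^n$, with $\chi=\mathrm{Id}$.

\begin{theo}\label{liouville}
Let $g(t)$, $t\le0$, be K\"ahler metrics on $\C^n$ such that
\[
\p_tg=-H(\tr g^{-1}),\qquad \Lambda^{-1}\mathrm{Id}\le g\le\Lambda\,\mathrm{Id}.
\]
Suppose that $g$ is smooth and each of its derivatives is bounded on $\C^n\times(-\infty,0]$. Then $g$ is a constant matrix.
\end{theo}

\begin{proof}
In this proof $C$ denotes positive constants depending only on $n$ and $\Lambda$. Let $K$ be the closure of the set of values of $g$, a compact set of positive matrices. For $A,B\in K$ consider the Bregman divergence of the convex function $\tr A^{-1}$:
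\[
D_B(A)=\tr A^{-1}-\tr B^{-1}+\tr\big(B^{-2}(A-B)\big)=\big|A^{1/2}(A^{-1}-B^{-1})\big|^2 .
\]
The second expression shows that
\begin{equation}\label{comp}
C^{-1}|A-B|^2\le D_B(A)\le C|A-B|^2 .
\end{equation}
The first shows that $D_B(g)=\sigma+\tr(B^{-2}g)+\text{const}$. Let $P_B=\p_t-\tr(B^{-2}H\,\cdot\,)$ be the operator $P=\p_t-\tr(g^{-2}H\,\cdot\,)$ with its coefficients frozen at $B$. Then
\begin{equation}\label{two}
P\big(D_B(g)\big)=-\tr(B^{-2}Q),\qquad P_B\,g=-H\big(D_B(g)\big).
\end{equation}
The first identity follows from \eqref{sigma} and Proposition \ref{evol}, and the second from \eqref{gflow}. Put $\Omega_R=\{|z|<R\}\times[-R^2,-R^2/2]$.

\medskip
\noindent{\bf Claim.} {\it If $B\in K$ and $G$ is a maximum point of $D_B$ on $K$, then}
\[
\lim_{R\to\infty}\frac1{|\Omega_R|}\int_{\Omega_R}|g-G|^2=0 .
\]

The Claim implies the theorem. At most one matrix $G$ can satisfy its conclusion, so one and the same $G$ maximizes $D_B$ for every $B\in K$. Taking $B=G$ gives $\max_KD_G=D_G(G)=0$, that is, $K=\{G\}$. We prove the Claim in three steps.

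\medskip
\noindent{\it Step 1: a supersolution which dominates $|g-G|^2$.} Let
\[
w=D_G(g)+\Lambda^4\big(D_B(G)-D_B(g)\big).
\]
The second term is nonnegative by the choice of $G$. Since $\Lambda^4B^{-2}\ge G^{-2}$ and $Q\ge0$, \eqref{two} gives $Pw=\tr\big((\Lambda^4B^{-2}-G^{-2})Q\big)\ge0$. Finally, $G$ is a limit of values of $g$. Hence
\begin{equation}\label{w}
|g-G|^2\le Cw,\qquad Pw\ge0,\qquad\inf w=0 .
\end{equation}

\noindent{\it Step 2: an upper bound for the heat potential of $D_G(g)$.} Let $p_\tau(z)$ be the Gaussian kernel of $P_G$. On $\C^n\times[-R^2,0]$ define
\[
U(z,t)=\int_{-R^2}^t\int_{\C^n}p_{t-s}(z-y)\,D_G\big(g(y,s)\big)\,dy\,ds .
\]
Then $P_GU=D_G(g)$ and $U(\cdot,-R^2)=0$. For each fixed $R$, the function $U$ and each of its derivatives are bounded, because this holds for $D_G(g)$.

The key point is that $HU$ is bounded independently of $R$. Indeed, the second identity in \eqref{two} gives
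\[
P_G(g+HU)=0 ,
\]
and $g+HU=g$ at time $-R^2$. By Fact B, $|g+HU|\le C$, and so $|HU|\le C$. Using \eqref{comp}, \eqref{w} and $|g-G|\le C$, we obtain
\[
PU=D_G(g)+\tr\big((G^{-2}-g^{-2})HU\big)\le C|g-G|\le C\sqrt w .
\]
For $\epsilon>0$ we have $P\sqrt{w+\epsilon}\ge0$, since the square root is increasing and concave. Thus $P\big((t+R^2)\sqrt{w+\epsilon}\,\big)\ge\sqrt w$. Fact B gives $U\le C(t+R^2)\sqrt{w+\epsilon}$, and therefore
\begin{equation}\label{upper}
U\le CR^2\sqrt w\qquad\text{on }\C^n\times[-R^2,0].
\end{equation}

\noindent{\it Step 3: a lower bound for the same potential.} Fix $(z,t)$, and let $R$ be so large that $|z|\le R$ and $t\ge-R^2/4$. For $(y,s)\in\Omega_R$ we have $|z-y|\le2R$ and $R^2/4\le t-s\le R^2$, so $p_{t-s}(z-y)\ge C^{-1}R^{-2n}$. The volume $|\Omega_R|$ is a constant multiple of $R^{2n+2}$. Hence \eqref{comp} and \eqref{upper} give
\[
\frac1{|\Omega_R|}\int_{\Omega_R}|g-G|^2\le\frac{C\,U(z,t)}{R^2}\le C\sqrt{w(z,t)} .
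\]
Take the upper limit as $R\to\infty$, and then the infimum over $(z,t)$. Since $\inf w=0$, the Claim follows.
\end{proof}

We return to $V$. Below, $\nabla$ and all norms are those of $\chi$.

\begin{theo}\label{higher}
Let $\varphi$ solve \eqref{flow} on $[0,T)$, where $T\le\infty$, and suppose that $\Lambda^{-1}\chi\le\omega_\varphi\le\Lambda\chi$. Then each derivative of $g$ is bounded on $V\times[0,T)$.
\end{theo}

\begin{proof}
Let $N=|\nabla g|+|\nabla^2g|^{1/2}$. We first note a local consequence of Fact C.

\smallskip
\noindent$(*)$ {\it Suppose that \eqref{gflow} holds on a coordinate cylinder $B_r\times(-r^2,0]$, with $\Lambda^{-1}\chi\le g\le\Lambda\chi$. Then each derivative of $g$ is bounded on $B_{r/2}\times(-r^2/4,0]$ in terms of $r$, $\Lambda$, $\sup N$ and bounds for $\chi$, $\chi^{-1}$ and the derivatives of $\chi$.}

\smallskip
Indeed, \eqref{gflow} bounds $\p_tg$. So $g(t)-g(s)$ is $O(|t-s|)$ and has bounded second derivatives in space, and by interpolation its gradient is $O(|t-s|^{1/2})$. Thus $g$ and $\nabla g$ are bounded in the parabolic $C^\alpha$ norm. When expanded, \eqref{gflow} reads $Pg_{i\bar j}=E_{i\bar j}$, where $E_{i\bar j}$ is a smooth function of $g$, $\nabla g$ and the $2$-jet of $\chi$. By Fact C, a $C^{k+\alpha}$ bound for $g$ and $\nabla g$ gives a $C^{k+1+\alpha}$ bound for both on a smaller cylinder. Induction proves $(*)$.

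It therefore suffices to bound $N$. If $N$ is unbounded, there are points $(x_j,t_j)$ with $t_j\to T$ and
\[
N_j:=N(x_j,t_j)=\max_{V\times[0,t_j]}N\longrightarrow\infty .
\]
We may assume that $x_j\to x$. In a holomorphic chart around $x$ with $\chi(x)=\mathrm{Id}$, define the matrix functions
\[
g_j(z,t)=g\big(x_j+z/N_j,\ t_j+t/N_j^2\big),\qquad\chi_j(z)=\chi(x_j+z/N_j)
\]
for $t\le0$. Their domains exhaust $\C^n\times(-\infty,0]$, and $\chi_j\to\mathrm{Id}$ smoothly on compact sets. The pair $(g_j,\chi_j)$ satisfies \eqref{gflow} and $\Lambda^{-1}\chi_j\le g_j\le\Lambda\chi_j$. Its function $N$ is at most $1$, and equals $1$ at $(0,0)$.

On any given unit cylinder, $(*)$ applies for all large $j$, with bounds independent of $j$ and of the cylinder. So a subsequence converges smoothly on compact sets to a solution $g_\infty$ satisfying the hypotheses of Theorem \ref{liouville}. Then $g_\infty$ is constant. But $|\nabla g_\infty|+|\nabla^2g_\infty|^{1/2}=1$ at $(0,0)$, a contradiction.
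\end{proof}

\begin{proof}[Proof of the first part of Theorem \ref{main}]
Suppose the maximal time $T$ is finite. By Theorems \ref{C2} and \ref{higher}, $\p_t\varphi=c-\sigma$ and each of its derivatives are bounded on $V\times[0,T)$. So $\varphi$ extends smoothly to $t=T$, and $\omega_{\varphi(T)}\ge\sigma_0^{-1}\chi$. Fact A continues the flow beyond $T$, a contradiction.

Now let every point of a smooth curve $\varphi_s$ evolve by the flow. By Fact A, $u=\p_s\varphi_s$ is smooth, and differentiating \eqref{flow} in $s$ gives $Pu=0$. By Proposition \ref{energy}, $\int_Vu^2\,\omega_{\varphi_s}^n$ is non-increasing in $t$ for each $s$, and hence so is the length. If at some time the metrics $\omega_{\varphi_s}$ are not all equal, then $u$ is non-constant on $V$ for $s$ in an open interval, and the decrease is strict.

Finally, for $t_1<t_2$ the flow carries every smooth curve from $\varphi(t_1)$ to $\psi(t_1)$ to a curve from $\varphi(t_2)$ to $\psi(t_2)$ which is no longer. So the distance between two solutions $\varphi,\psi$ does not increase. Since the flow preserves $I$, the same holds for the distance between the corresponding metrics.
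\end{proof}

\section{Convergence of the flow when the bisectional curvature is semi-positive}

\begin{proof}[Proof of the second part of Theorem \ref{main}]
Here $\kappa=0$, so Theorem \ref{C2} gives $\sigma_0^{-1}\chi\le\omega_\varphi\le C_0\chi$ for all $t\ge0$. By Theorem \ref{higher}, $u=\p_t\varphi=c-\sigma$ is bounded in every $C^k$ norm, uniformly in $t$.

By \eqref{mean}, $u$ has mean zero with respect to $\omega_\varphi^n$. Let $\bar u$ be its mean with respect to $\chi^n$. The Poincar\'e inequality of $\chi$ and the uniform equivalence of the metrics give
\[
\int_Vu^2\,\omega_\varphi^n\le\int_V(u-\bar u)^2\,\omega_\varphi^n\le C\int_V|\p u|_L^2\,\omega_\varphi^n ,
\]
with $C$ independent of $t$. Since $Pu=0$, Proposition \ref{energy} yields $\|u\|_{L^2}\le Ce^{-\delta t}$ for some $\delta>0$. Integrating by parts $k$ times,
\[
\|\nabla^ku\|_{L^2}^2\le C_k\|u\|_{L^2}\|\nabla^{2k}u\|_{L^2}\le C_k'e^{-\delta t}.
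\]
By the Sobolev embedding, every $C^k$ norm of $\p_t\varphi$ decays exponentially. Hence $\varphi(t)$ converges exponentially in every $C^k$ to a smooth function $\varphi_\infty$. The limit satisfies $\omega_{\varphi_\infty}\ge\sigma_0^{-1}\chi>0$ and $\sigma=c$, so it defines a smooth critical metric.
\end{proof}

\end{document}
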